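\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{C_k}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}

\title[The Ascoli property for the weak unit ball]{The Ascoli property for the weak unit ball \\ of a Banach space: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Tychonoff space $X$ is Ascoli if the evaluation map is continuous on $X\times\KK$ for all compact $\KK\subset\CC(X)$. Let $B_w$ be the closed unit ball of a Banach space $E$ in the weak topology. Gabriyelyan, K\c{a}kol and Plebanek proved that $B_w$ is Ascoli iff it is a $k_\IR$-space iff all sequentially continuous real functions on $B_w$ are continuous iff $\ell_1$ does not embed into $E$.

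We give a short and self-contained proof of this theorem. If $E$ contains $\ell_1$, the Baire category theorem shows that an explicit sequence of functions on $B_w$, each a minimum of finitely many absolute values of functionals, violates the Ascoli property. No measures and no extensions of operators are needed. The converse is proved directly, without the theorems of Rosenthal and of Bourgain, Fremlin and Talagrand.
\end{abstract}

\maketitle

\section{Introduction}

For a Tychonoff space $X$, let $\CC(X)$ be the space of continuous real functions on $X$ with the compact-open topology. Banakh and Gabriyelyan \cite{BG} call $X$ an {\em Ascoli space} if every compact set $\KK\subset\CC(X)$ is {\em evenly continuous}, which means that $(x,g)\mapsto g(x)$ is continuous on $X\times\KK$. This property comes last in the chain
\[
\mbox{Fr\'echet--Urysohn}\Rightarrow\mbox{sequential}\Rightarrow\mbox{$k$-space}\Rightarrow\mbox{$k_\IR$-space}\Rightarrow\mbox{Ascoli},
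\]
whose final implication is due to Noble \cite{Noble}.

Let $E$ be a real or complex Banach space. We write $B$ for its closed unit ball and $B_w$ for $B$ with the weak topology. Schl\"uchtermann and Wheeler showed that the first three properties in the chain coincide for $B_w$.

\begin{theorem}[\cite{SW}]\label{t:SW}
Each of the properties of being Fr\'echet--Urysohn, sequential, or a $k$-space holds for $B_w$ exactly when $\ell_1$ does not embed isomorphically into $E$.
\end{theorem}

Related results on functions that are weakly continuous on bounded sets had been obtained in \cite{FGL,ADR}. Gabriyelyan, K\c{a}kol and Plebanek \cite[Theorem 1.9]{GKP} extended Theorem \ref{t:SW} to the whole chain. Their result is the equivalence of (i)--(iv) below. We add condition (v), since our proof passes through it.

\begin{theorem}[\cite{GKP}]\label{t:Main}
For every Banach space $E$ the following are equivalent:
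\begin{enumerate}
\item[{\rm (i)}] $B_w$ is Ascoli;
\item[{\rm (ii)}] $B_w$ is a $k_\IR$-space;
\item[{\rm (iii)}] all sequentially continuous functions $B_w\to\IR$ are continuous;
\item[{\rm (iv)}] no subspace of $E$ is isomorphic to $\ell_1$;
\item[{\rm (v)}] $B_w$ is Fr\'echet--Urysohn.
\end{enumerate}
\end{theorem}

The central implication is (i)$\Rightarrow$(iv). In \cite{GKP} it is obtained by lifting a product measure to $\beta\NN$, extending an operator with values in $C(\beta\NN)$, and applying Egorov's theorem together with a Riemann--Lebesgue lemma for independent functions. Banakh \cite{Banakh} found a shorter proof, which uses the Grothendieck property of $\ell_\infty(\Gamma)$. The implication can also be read off from an earlier argument of \O rno \cite{Orno}, based on the Rademacher functions, the injectivity of $L_\infty[0,1]$ and the Dunford--Pettis property of that space. For the converse, \cite{GKP} quotes Theorem \ref{t:SW}, whose usual proof rests on the theorems of Rosenthal and Odell \cite{Ros,OR} and of Bourgain, Fremlin and Talagrand \cite{BFT}.

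We prove Theorem \ref{t:Main}, and with it Theorem \ref{t:SW}, without any of these results. We use only Zorn's lemma and the theorems of Hahn--Banach, Alaoglu, Baire and Eberlein--\v{S}mulian.

The main simplification is Proposition \ref{p:not-Ascoli}. Let $(x_n)$ be an $\ell_1$-sequence. For each finite $s\subset\NN$, extend the functional $x_i\mapsto\mathbf{1}_s(i)$ to some $f_s\in E^\ast$, and put
\[
\phi_n(x)=\min_{s\subset\{1,\dots,n-1\}}|f_{s\cup\{n\}}(x)-f_s(x)|.
\]
If the extensions are taken from a minimal weak$^\ast$ compact set, then $(\phi_n)$ violates the Ascoli property. Where the arguments above take an average, we take a minimum, so that it is enough to control one set $s$. Baire's theorem provides such a set.

As far as we know, this construction is new. Its ingredients, the irreducible restriction of a map of compact spaces and the Baire--Osgood argument for pointwise convergent sequences, are classical. We test the functions on the vectors $(x_n-x_m)/2$, as is done in \cite{GKP}.

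The converse is Proposition \ref{p:FU}, and here we claim no new idea. We combine Rosenthal's independent sequences \cite{Ros} with the exhaustion argument from the theory of Baire-1 functions \cite{OR,BFT}. An ultrafilter is used as in the work of Pol and Debs on the bisequentiality of separable Rosenthal compacta, see \cite{Debs,Tod}. Similar arguments, including the use of irreducible maps, appear in \cite{Simon}. In our setting all this reduces to one short claim.

\section{The Ascoli property and copies of $\ell_1$}\label{sec:2}

We first fix the terminology. A space $X$ is
\begin{itemize}
\item {\em Fr\'echet--Urysohn} if each point in the closure of a set $A\subset X$ is the limit of a sequence from $A$;
\item a {\em $k_\IR$-space} if each function $X\to\IR$ that is continuous on all compact subsets of $X$ is continuous.
\end{itemize}
A sequence $(x_n)$ in $B$ is an {\em $\ell_1$-sequence} if there is $\theta>0$ such that
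\begin{equation}\label{e:l1}
\Big\|\sum_{i\le n}c_ix_i\Big\|\ge\theta\sum_{i\le n}|c_i|
\end{equation}
for all $n$ and all scalars $c_i$. Such a sequence exists if and only if $E$ contains a copy of $\ell_1$. Subsets of $E^\ast$ always carry the weak$^\ast$ topology, and $\mathbf{1}_s\in\{0,1\}^\NN$ is the characteristic function of $s\subset\NN$.

\begin{proposition}\label{p:not-Ascoli}
If $B$ contains an $\ell_1$-sequence $(x_n)$, then $B_w$ is not Ascoli.
\end{proposition}

\begin{proof}
{\em Step 1.} Take $\theta$ from \eqref{e:l1}. The set
\[
L:=\{f\in E^\ast:\ \|f\|\le 1/\theta \mbox{ and } f(x_i)\in\{0,1\}\mbox{ for all } i\}
\]
is compact. By \eqref{e:l1} and the Hahn--Banach theorem, the continuous map $\pi(f):=(f(x_i))_i$ sends $L$ onto $\{0,1\}^\NN$. If a chain of closed subsets of $L$ consists of sets meeting every fibre of $\pi$, then by compactness its intersection meets every fibre. So Zorn's lemma gives a minimal closed set $K\subset L$ with $\pi(K)=\{0,1\}^\NN$. For each finite $s\subset\NN$ pick $f_s\in K$ with $\pi(f_s)=\mathbf{1}_s$. These functionals have the following property.
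\begin{itemize}
\item[$(\ast)$] {\em For each nonempty open subset $V$ of $K$ there is a finite $s\subset\NN$ such that $f_s\in V$ and $f_{s\cup\{n\}}\in V$ for all large $n$.}
\end{itemize}
Indeed, by minimality the complement of the compact set $\pi(K\setminus V)$ is a nonempty open subset of $\{0,1\}^\NN$. Hence it contains $\mathbf{1}_s$ for some finite $s$. Since $\mathbf{1}_{s\cup\{n\}}\to\mathbf{1}_s$, it also contains $\mathbf{1}_{s\cup\{n\}}$ for all large $n$. The corresponding functionals cannot lie in $K\setminus V$.

{\em Step 2.} Define weakly continuous functions on $E$ by
\[
\phi_n(x):=\min_{s\subset\{1,\dots,n-1\}}|f_{s\cup\{n\}}(x)-f_s(x)|,\qquad n\in\NN.
\]
We show that $\phi_n\to0$ uniformly on each weakly compact set $C$. Otherwise there are $\eps>0$, indices $n_1<n_2<\cdots$ and points $y_k\in C$ with $\phi_{n_k}(y_k)>2\eps$. By the Eberlein--\v{S}mulian theorem we may assume that $(y_k)$ converges weakly. Then $K$ is covered by the closed sets
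\[
\{f\in K:\ |f(y_k)-r|\le\eps\mbox{ for all } k\ge j\},
\]
where $j\in\NN$ and $r$ runs over a countable dense set of scalars. By Baire's theorem one of them contains a nonempty open subset $V$ of $K$. With $s$ as in $(\ast)$, we get for all large $k$
\[
\phi_{n_k}(y_k)\le|f_{s\cup\{n_k\}}(y_k)-f_s(y_k)|\le2\eps,
\]
a contradiction.

{\em Step 3.} By Step 2, $\KK:=\{\phi_n|_B:n\in\NN\}\cup\{\mathbf{0}\}$ is compact in $\CC(B_w)$, being a convergent sequence with its limit. If $\KK$ were evenly continuous, there would be a neighborhood $O$ of $0$ in $B_w$ and $n_0\in\NN$ such that $\phi_n<1/2$ on $O$ for all $n\ge n_0$.

Any finitely many functionals converge simultaneously along a subsequence of $(x_n)$. Therefore $O$ contains $(x_n-x_m)/2$ for some $n>m\ge n_0$. For every $s\subset\{1,\dots,n-1\}$, the functional $f_{s\cup\{n\}}-f_s$ equals $1$ at $x_n$ and $0$ at $x_m$. Thus
\begin{equation}\label{e:half}
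\phi_n\big((x_n-x_m)/2\big)=1/2,
\end{equation}
contrary to the choice of $O$.
\end{proof}

\section{Proof of Theorem \ref{t:Main}}\label{sec:3}

We turn to the converse direction.

\begin{proposition}\label{p:FU}
If $B$ contains no $\ell_1$-sequence, then $B_w$ is Fr\'echet--Urysohn.
\end{proposition}

\begin{proof}
After a translation and a rescaling, it suffices to find a weakly null sequence in a given set $A\subset B$ whose weak closure contains $0$. Let $K$ now denote the closed unit ball of $E^\ast$.

We may assume that $A$ is countable, by Kaplansky's argument. Namely, for each $n$ the open sets $\{(f_1,\dots,f_n):\max_i|f_i(a)|<1/n\}$, $a\in A$, cover the compact space $K^n$. Finitely many points $a$ suffice for each $n$, and these points together have $0$ in their weak closure. Replacing $E$ by the closed span of $A$, we may also assume that $E$ is separable. Then $K$ has a countable base.

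Fix an ultrafilter $\U$ on $A$ converging weakly to $0$. We say that a statement holds for {\em almost all} $a$ if it holds on a member of $\U$. Call a set $S\subset K$ {\em $\eps$-small} if, for almost all $a$, we have $\re f(a)\le\eps$ for every $f\in S$.

\medskip
{\bf Claim.} {\em For each $\eps>0$, countably many $\eps$-small sets cover $K$.}
\medskip

Let $G$ be the union of all open subsets of $K$ that can be covered by countably many $\eps$-small sets. Since $K$ has a countable base, $G$ has such a cover too. Suppose that $P:=K\setminus G$ is nonempty. If an open set $W$ meets $P$, then $W\cap P$ is not $\eps$-small, for otherwise $W\subset G\cup(W\cap P)$ would force $W\subset G$.

Choose $N$ so that the unimodular scalars have an $\eps/2$-net of $N$ unimodular scalars (in the real case $N=2$), and put $\delta:=\eps/(4N)$. Let $V$ be a nonempty relatively open subset of $P$. Then, for almost all $a$, both sets
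\[
\{f\in V:\re f(a)>\eps\}\quad\mbox{and}\quad\{f\in V:|f(a)|<\delta\}
\]
are nonempty. For the first set this holds because $V$ is not $\eps$-small and $\U$ is an ultrafilter. For the second it holds because $\U$ converges weakly to $0$.

We can therefore choose $a_1,a_2,\ldots\in A$ inductively so that, for every $n$ and every $s\subset\{1,\dots,n\}$, the relatively open set
\[
V_{n,s}:=\{f\in P:\ \re f(a_i)>\eps\mbox{ for } i\in s,\ \ |f(a_i)|<\delta\mbox{ for } i\le n,\ i\notin s\}
\]
is nonempty. Indeed, $V_{0,\emptyset}=P$, and almost every $a$ will serve as $a_{n+1}$, since there are only finitely many sets $V_{n,s}$.

Given scalars $c_1,\dots,c_n$, put $\sigma:=\sum_i|c_i|$ and sort the $c_i$ into $N$ classes according to the net. One class $s\subset\{1,\dots,n\}$ satisfies $\sum_{i\in s}|c_i|\ge\sigma/N$. After multiplying all the $c_i$ by one unimodular scalar, we have $\big|c_i-|c_i|\big|\le\eps|c_i|/2$ for $i\in s$. Take $f\in V_{n,s}$. As $|f(a_i)|\le1$, we obtain
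\[
\Big\|\sum_{i\le n}c_ia_i\Big\|\ge\re\sum_{i\le n}c_if(a_i)\ge\frac{\eps}{2}\sum_{i\in s}|c_i|-\delta\sigma\ge\delta\sigma.
\]
So $(a_n)$ is an $\ell_1$-sequence. This contradiction proves the claim.

\medskip
For each $k\in\NN$, cover $K$ by $(1/k)$-small sets $S_{k,j}$, $j\in\NN$. Since $\U$ is a filter, for each $n$ there is $b_n\in A$ such that $\re f(b_n)\le1/k$ whenever $f\in S_{k,j}$ and $k,j\le n$. Then $\limsup_n\re f(b_n)\le0$ for every $f\in K$. Applying this to $\pm f$, and also to $\pm if$ in the complex case, we see that $(b_n)$ is weakly null.
\end{proof}

For completeness we include a proof of Noble's result.

\begin{lemma}[\cite{Noble}]\label{l:Noble}
Every Tychonoff $k_\IR$-space $X$ is Ascoli.
\end{lemma}

\begin{proof}
Let $\KK\subset\CC(X)$ be compact, let $(x_0,g_0)\in X\times\KK$, and put $h(x):=\sup_{g\in\KK}|g(x)-g(x_0)|$. On a compact set $C\subset X$, the functions $g-g(x_0)$, $g\in\KK$, form a totally bounded family in the supremum norm. So $h|_C$ is a uniform limit of maxima of finitely many continuous functions. Hence $h$ is continuous on compact sets, and therefore on $X$. Since $h(x_0)=0$, the inequality
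\[
|g(x)-g_0(x_0)|\le h(x)+|g(x_0)-g_0(x_0)|,\qquad g\in\KK,
\]
shows that evaluation is continuous at $(x_0,g_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Main}]
(i)$\Rightarrow$(iv) is Proposition \ref{p:not-Ascoli}, and (iv)$\Rightarrow$(v) is Proposition \ref{p:FU}.

(v)$\Rightarrow$(iii): The preimage of a closed set under a sequentially continuous function is sequentially closed, and hence closed by (v).

(iii)$\Rightarrow$(ii): A convergent sequence with its limit is compact, so a function that is continuous on compact sets is sequentially continuous.

Finally, (ii)$\Rightarrow$(i) is Lemma \ref{l:Noble}.
\end{proof}

Theorem \ref{t:SW} follows as well, since its three properties lie between (v) and (ii).

\section{Weakly sequentially continuous functions and final remarks}

In \cite[Section 5]{GKP} a function violating (iii) is built from a separate measure-theoretic property of $\ell_1$-sequences. Our construction gives such a function with no further work.

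\begin{example}
Let $E$ contain a copy of $\ell_1$, and let $\phi_n$ be as in the proof of Proposition \ref{p:not-Ascoli}. Then $\Phi:=\sup_n\phi_n$ is sequentially continuous on $B_w$ and discontinuous at $0$.
\end{example}

\begin{proof}
By Step 2, the continuous functions $\max_{k\le n}\phi_k$ converge to $\Phi$ uniformly on compact subsets of $B_w$. So $\Phi$ is sequentially continuous. We have $\Phi(0)=0$, while by \eqref{e:half} every neighborhood of $0$ contains a point at which $\Phi\ge1/2$.
\end{proof}

\begin{remark}{\em
Arbitrary extensions $f_s$ would not do in Proposition \ref{p:not-Ascoli}. Let $E=\ell_1\oplus_1c_0$ and $x_n=(e_n,0)$. Put $f_\emptyset=0$ and $f_s(u,v)=\sum_{i\in s}u_i+v_{\max s}$ for $s\ne\emptyset$. Then $\|f_s\|\le1$ and $\pi(f_s)=\mathbf{1}_s$. However, $\phi_n(0,e_n)=1$ for all $n$, although the sequence $(0,e_n)$ is weakly null.}
\end{remark}

\begin{remark}{\em
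Even the Eberlein--\v{S}mulian theorem can be avoided. Step 2 needs only that $(f(y_k))_k$ converges for every $f\in K$. Pass to a diagonal subsequence along which all the $f_s$ converge. Any two weak cluster points of this subsequence agree at every $f_s$. By $(\ast)$ the $f_s$ are dense in $K$, so the cluster points agree on $K$. Compactness of $C$ now gives the required convergence.}
\end{remark}

\end{document}
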